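# Sampling is optimal: exact pass–space tradeoffs for subgraph counting in bounded-degree streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic terms, the space needed to count any fixed connected graph or hypergraph $H$ in a bounded-degree input, for any fixed number $r$ of passes. The answer is $n/(\varepsilon^2T)^{1/\kappa}$ for an explicit combinatorial exponent $\kappa$. We find $\kappa$ both for arbitrary insertion-only streaming algorithms and for adaptive linear sketches. With one pass it is the matching number and the fractional matching number of $H$, respectively. Such a classification was previously known only for one-round sketches of graphs.

The theorem extends to all local statistics and gives a dichotomy for all additive graph parameters. We also prove the asymptotically tight $n^{1-O(R/k)}$ lower bound for $R$-round gap cycle counting without noise. This answers a question of Verbin and Yu and of Assadi, Kol, Saxena and Yu.

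## 1. Introduction

### 1.1 Models and exponents

Let $\mathcal G_d$ be the class of simple hypergraphs whose degrees and edge sizes are at most $d$. An input $G\in\mathcal G_d$ has vertex set $[n]$, and hence $O(n)$ edges. A *pattern* is a connected $H=(V,E)\in\mathcal G_d$ with $k\ge2$ edges. We write $\#H(G)$ for the number of copies of $H$ in $G$, not necessarily induced.

Algorithms are randomized and succeed with probability $2/3$. We consider two models.

* An **$r$-pass streaming algorithm** reads the edges $r$ times in the same adversarial order, using $s$ bits of memory. It is otherwise unrestricted.
* An **$r$-round linear sketch** applies, in each round, a linear map with an $s$-bit output to the edge indicator vector. The map may depend on earlier outputs. Our lower bound uses only that sketches of disjoint edge sets can be merged.

For $F\subseteq E$, let $\tau^*(F)$ be its fractional vertex cover number. By duality, this is the largest total weight $|y|$ of a *fractional matching*: a map $y:F\to[0,1]$ with $\sum_{e\ni v}y_e\le1$ for all $v$.

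A *schedule* is a sequence $\mathcal S=(S_1,\dots,S_R)$ of subsets of $E$ with union $E$. Edge $e$ *speaks* at time $t$ if $e\in S_t$. A *chain* is a sequence of edges $e_0,\dots,e_j$, with $j\ge0$, such that consecutive edges intersect and the edges can be assigned strictly increasing times at which they speak. Call $F\subseteq E$ a *seed set* if every edge is the end of a chain that starts in $F$. Define

$$\kappa(H,\mathcal S)=\min\{\tau^*(F):F\text{ is a seed set}\}.$$

The two exponents are as follows.

* $\tau_r(H)$ is $\kappa$ for the schedule $(E,\dots,E)$ of length $r$.
* $\nu_r(H)$ is the maximum of $\kappa$ over schedules that list the edges one at a time in some order and repeat that order $r$ times.

Lemma 4 shows that $\tau_1(H)=\tau^*(H)$, that $\nu_1(H)$ is the matching number, and that $\lfloor k/2r\rfloor\le\nu_r(C_k)\le\lceil k/2r\rceil$ for the $k$-cycle.

### 1.2 Results

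Outside Theorem 3 and Section 6, the positive constants $c,C$ may depend on $d$, $r$, the pattern, the schedule and the parameter being estimated.

**Theorem 1 (all patterns, all pass numbers).** Fix $d,r,H$. Let $\kappa=\nu_r(H)$ for $r$-pass streaming algorithms and $\kappa=\tau_r(H)$ for $r$-round linear sketches. Let $0<\varepsilon\le1/2$, and let $T$ be an integer with $\varepsilon^{-2}\le T\le cn$. The least space $s$ needed to $(1\pm\varepsilon)$-approximate $\#H(G)$ on $\mathcal G_d$, under the promise $\#H(G)\ge T$, satisfies

$$c\,\frac{n}{(\varepsilon^2T)^{1/\kappa}}-C\log n\ \le\ s\ \le\ C\,\frac{n\log n}{(\varepsilon^2T)^{1/\kappa}}.$$

Now let $\mathcal C\subseteq\mathcal G_d$ be closed under isomorphism, subhypergraphs and disjoint unions. Examples are the bounded-degree graphs, planar graphs, or forests. A real isomorphism invariant $f$ on $\mathcal C$ is *additive* if $f(G\sqcup G')=f(G)+f(G')$. Examples are the number of components, the matching number and the maximum cut. For a pattern $H\in\mathcal C$, put

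$$a_H=\sum_{F\subseteq E}(-1)^{|E\setminus F|}f(V,F).$$

The *support* of $f$ is the set of patterns with $a_H\ne0$.

**Theorem 2 (all additive parameters).** Consider estimating an additive $f$ on $\mathcal C$ to within $\pm\varepsilon n$.

1. Suppose the support is finite and nonempty. For $n^{-1/2}\le\varepsilon\le c$, both bounds of Theorem 1 hold with $T=n$ and with $\kappa$ the maximum of $\nu_r(H)$, respectively $\tau_r(H)$, over the support.
2. Suppose the support is infinite. For every $r$ and every $\gamma>0$ there is $\varepsilon>0$ such that $r$-pass algorithms need $\Omega(n^{1-\gamma})$ space.

If the support is empty, counting the edges of each size determines $f$. Every *local statistic*, meaning a sum over vertices of a function of the fixed-radius neighborhood, has finite support. Indeed, if $H$ is large, each summand ignores some edge of $H$, so its alternating sum vanishes.

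**Theorem 3 (gap cycle counting).** Let $k\ge4$ be even. Alice and Bob hold disjoint perfect matchings on $n$ vertices. They must distinguish the case in which the union consists entirely of $k$-cycles from one of the following:

* (a) it consists entirely of $2k$-cycles, where $n/(2k)$ is even;
* (b) it is a Hamiltonian cycle, where $n/k\ge3$ is odd.

For either problem, a protocol with $R\ge2$ messages whose transcript determines the answer must communicate

$$\Omega\!\left(\frac{n^{\,1-(2R+4)/\lfloor k/4\rfloor}}{k^7\log n}\right)$$

bits. The implied constant is absolute, so $k$ and $R$ may grow with $n$.

An $r$-pass algorithm gives a protocol with $R=2r$. Together with the algorithm for $C_k$ in Section 2, Theorem 3 shows that both problems have streaming complexity $n^{1-\Theta(r/k)}$ for fixed $k$ and $r\le k/100$.

### 1.3 Previous results

**Sketches.** Kallaugher, Kapralov and Price [KKP18] proved the one-round upper bound of Theorem 1. For graph patterns they proved a matching lower bound, except for the dependence on $\varepsilon$ for odd cycles. For hypergraphs their exponent is not tight. For example, take the edges $\{1,2,3\},\{0,1\},\{0,2\},\{0,3\}$ and constant $\varepsilon$. Their lower bound is $n/T^{2/3}$, while Theorem 1 gives $n/T^{3/5}$. The one-round sketching case of Theorem 1 closes both gaps.

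**Unrestricted streaming algorithms.** Tight results were known for particular patterns, such as triangles [JG05, JK21, SY26] and four-cycles with several passes [FC26]. The general multi-pass bounds of [BC17, FP22] concern inputs of unbounded degree. To my knowledge, no classification of all patterns was known, even for one pass and bounded degree.

**Cycle counting.** Verbin and Yu [VY11] proved the one-way bound $n^{1-O(1/k)}$ for problem (a). Assadi, Kol, Saxena and Yu [AKSY20] proved $n^{1-O(k^{-1/R})}$ for both problems and asked for the right tradeoff. Assadi and Vishvajeet N [AN21] obtained $n^{1-O(r/k)}$ for a noisy variant, in which the input also contains many paths. Theorem 3 settles the original problems.

The paper [AN21] also proves the conclusion of Theorem 2(2), with explicit dependence on $\varepsilon$, for several specific parameters. Theorem 2(1) is a streaming analogue of the principle that a combination of counts is as hard as its hardest term [CDM17].

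Our lower bounds apply to general inputs as well. As in [KKP18], the matching upper bounds use the degree bound.

### 1.4 Method and tools

We use a variant of the hard distribution of [KKP18]. The proof has two parts. Section 4 shows that a protocol that detects a bias must, in effect, *select* all but one edge of many copies of $H$. Section 5 shows that a protocol cannot select edges better than sampling can. The missing edge costs nothing, because we may choose it separately for every copy (Lemma 7).

Several ideas come from earlier work.

* The interpolation in Section 4.1 follows Agrawal's coin lemma [Agr20].
* Girish, Sinha, Tal and Wu [GSTW23] control a two-party protocol martingale by extra messages that bound covariance. Lemma 6 is a discrete substitute for their Gaussian procedure.
* The greedy partitions follow Göös, Pitassi and Watson [GPW17]. Fei, Minzer and Wang [FMW25] use such decompositions for multi-pass streaming.

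For nonempty $X\subseteq\{\pm1\}^N$, let $\delta(X)=\ln(2^N/|X|)$. Let $\mu(X)$ and $\operatorname{Cov}(X)$ be the mean and covariance of a uniform point of $X$. Write $\chi_Z(x)=\prod_{a\in Z}x_a$. We use three standard facts.

**(F1)** $\|\mu(X)\|_2^2\le2\delta(X)$. This follows from subadditivity of entropy and Pinsker's inequality.

**(F2)** (Finner [Fin92].) Let $(c_v)_{v\in V}$ be independent, let $h_e\ge0$ depend only on $(c_v)_{v\in e}$, and let $y$ be a fractional matching. Then $\mathbb E\prod_e h_e^{y_e}\le\prod_e(\mathbb Eh_e)^{y_e}$. Throughout, $0^0=1$.

**(F3)** For every $Z_0\subseteq[N]$ and $\xi\in[0,1]$,

$$\sum_Z\xi^{|Z|}(\mathbb E_X\chi_{Z_0\triangle Z})^2\le e^{2\xi\delta(X)},\qquad \sum_Z(\mathbb E_X\chi_Z)^2=e^{\delta(X)}.$$

The first is the inequality of [KKL88] applied to $1_X\chi_{Z_0}$. The second is Parseval's identity.

## 2. The exponents and the algorithms

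Distances between edges are measured in the line graph.

**Lemma 4.**

1. If edges speak one at a time, then $\kappa$ is the least size of a seed set.
2. $\tau_1(H)=\tau^*(H)$, and $\nu_1(H)$ is the matching number.
3. If the edges of $P\subseteq E$ have pairwise distances at least $2r$, then $\nu_r(H)\ge|P|$.
4. $\lfloor k/2r\rfloor\le\nu_r(C_k)\le\lceil k/2r\rceil$.

*Proof.* (1) If two seeds intersect, the one that first speaks later is redundant. So minimal seed sets are matchings, and on matchings $\tau^*$ equals size.

(2) With one simultaneous step, the only seed set is $E$. With one sequential pass, the necessary and sufficient seeds are the edges that precede all their neighbors. These form a matching, and any matching can be placed first in the order.

(3) Order the edges by increasing distance from $P$. Consider a chain that ends at $e\in P$ and starts at distance at least $r$ from $e$. For each $j\in[r]$ it steps from distance $j$ to distance $j-1$. Each such step goes backward in the order, so the chain needs $r+1$ passes. Hence each $e\in P$ has its own seed within distance $r-1$.

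(4) The lower bound follows from (3). For the upper bound, split the cycle into $\lceil k/2r\rceil$ arcs of at most $2r$ edges. Seed each arc at its middle edge, taking the earlier one if there are two. The first pass reaches the middle edges, and each later pass advances at least one edge in each direction. ∎

We now prove the upper bounds. Fix $p\in[1/n,1]$. All hash functions below are $O(1)$-wise independent with $O(\log n)$-bit seeds. Sampling probabilities are rounded up, by a factor of at most 2, to values the hash functions can realize.

**Sketches.** Take an optimal seed set $F$ and an optimal fractional vertex cover $(z_v)_{v\in V}$ of $F$. Hash the input vertices to $[0,1]$ by a function $h$. Call an embedding $\phi$ of $H$ *hit* if $h(\phi(v))\le p^{z_v}$ for all $v$. This has a known probability, which is at least $p^\kappa$.

In round one, recover every input edge that meets the thresholds of some $e\in F$ under some bijection with $e$. Each input edge qualifies with probability $O(p)$. In each later round, recover all edges that meet an edge already recovered. The expected number of recovered edges is $O(pn)$. So linear sparse recovery with $O(pn\log n)$ bits per round succeeds with probability as close to 1 as desired. After $r$ rounds, every hit embedding has been recovered.

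**Streams.** Sample each edge with probability $p$. When a sampled edge arrives, store it with depth 0. When an edge arrives that meets a stored edge of depth $j<k$, store it with depth $j+1$, always keeping the smallest depth obtained. Record the stream position of each stored edge.

Every stored edge is within distance $k$ of a sampled edge. The expected space is therefore $O(pn\log n)$, and we abort at a large constant multiple of this.

Each copy of $H$ inherits an edge order from the stream. Assign it a canonical minimum seed set for that order, and call it *hit* if all its seeds are sampled. This has probability at least $p^{\nu_r(H)}$. By induction along chains, every hit copy is stored in full. Its seed set and its hit probability can then be computed from the recorded positions.

**Estimation.** In both models, add up the inverse probabilities of the hit objects. For embeddings, divide by the number of automorphisms of $H$. This estimator is unbiased. Vertex-disjoint copies are hit independently, and each copy meets $O(1)$ others, so the variance is $O(\#H(G)/p^\kappa)$.

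Taking $p=\min\{1,C(\varepsilon^2T)^{-1/\kappa}\}$ and applying Chebyshev's inequality proves the upper bound of Theorem 1. Since $\#H(G)=O(n)$, the same choice with $T=n$ gives additive error $\varepsilon n$ without any promise.

## 3. The hidden parity game

Fix $H$ and a schedule $\mathcal S$ of length $R$, and write $\kappa=\kappa(H,\mathcal S)$. Let $L\le m$ with $m\geq2$. Give each $v\in V$ its own block $U_v$ of $(k+2)m$ labels. An *$e$-edge* consists of one label from $U_v$ for each $v\in e$.

A random *frame* consists of $L$ copies of $H$ and, for each $e\in E$, $m$ further $e$-edges called *decoys*. All these objects are vertex-disjoint, and their labels are uniform subject to this. Let $c^i_e$ be the $e$-edge of copy $i$. Let $\Gamma_e$ be the unordered set of all $e$-edges of the frame.

Each edge $a$ of the frame gets a sign $x_a\in\{\pm1\}$, and it is *present* if $x_a=1$. Put $\chi_i=\prod_e x_{c_e^i}$. For $\theta\in[-1,1]$, let $P_\theta$ be the distribution in which the signs have density $\prod_i(1+\theta\chi_i)$ with respect to the uniform distribution.

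There is one player for each $e\in E$. **Player $e$ sees only the set of present edges of $\Gamma_e$.** At time $t$, the players in $S_t$ simultaneously write $s$ bits each on a blackboard. Each message is a deterministic function of the player's input and the earlier transcript $\Pi_{t-1}$.

**Theorem 5.** The total variation distance between the laws of $\Pi_R$ under $P_\theta$ and $P_0$ is at most

$$C|\theta|\sqrt{L\left(\frac{s+\log m}{m}\right)^{\kappa}}.$$

We prove this in Sections 4 and 5. First we deduce Theorems 1 and 2.

The players can simulate either model. For a stream, they concatenate their inputs in an order attaining $\nu_r(H)$ and write the successive memory states. For a sketch, they write their individual sketches in each round. By averaging, Theorem 5 also bounds the distinguishing advantage of randomized algorithms. Take $m=\lfloor n/((k+3)|V|)\rfloor$ and pad with isolated vertices.

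**Proof of the lower bound in Theorem 1.** Put $M=10^4T$, $L=2^kM$ and $\theta=\min\{1,8\varepsilon\}$. Then $L\le m$ because $T\le cn$. Add $T$ fixed copies of $H$ on new vertices, so that the promise always holds.

The number of copies is $T+\operatorname{Bin}(L,2^{-k})$ under $P_0$, and $T+\operatorname{Bin}(L,2^{-k}(1-\theta))$ under $P_{-\theta}$. Since $\theta^2M\ge10^4$, each is within $\theta M/10$ of its mean with probability at least $0.99$. The resulting ranges of correct outputs are disjoint, because

$$0.8\,\theta M>\varepsilon\bigl(2T+(2-\theta)M\bigr).$$

So the algorithm distinguishes $P_0$ from $P_{-\theta}$ with advantage at least $1/4$. Theorem 5 gives $s+\log m\ge cm/(\varepsilon^2T)^{1/\kappa}$. ∎

**Proof of Theorem 2.** Möbius inversion over the subsets of $E(G)$ gives

$$f(G)=n\,f(K_1)+\sum_Ha_H\,\#H(G).$$

The sum is over connected $H$ with at least one edge, because additivity makes the coefficients of disconnected edge sets vanish. If the support is finite, estimate each term as in Section 2 and count single edges exactly. This proves the upper bound.

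For the lower bound, fix any $H$ in the support. Under $P_\theta$, the value $f(G)$ is a constant plus $O(n)$ independent bounded terms, so its standard deviation is $O(\sqrt n)$. Its mean differs from the mean under $P_0$ by $\theta L2^{-k}a_H$. Take $L=m$ and $\theta=C\varepsilon$ with $C$ large. For $n^{-1/2}\le\varepsilon\le c$, a $\pm\varepsilon n$ estimate then distinguishes the two distributions with advantage $1/4$. Theorem 5 gives the lower bound with the exponent of $H$, which proves part 1.

This lower bound did not use finiteness of the support. An infinite support contains patterns of arbitrarily large diameter, since degrees and edge sizes are bounded. By Lemma 4(3), $\nu_r$ is unbounded on it. This proves part 2. ∎

## 4. From distinguishing to selecting

Put $b=C_1(s+\log m)$ for a sufficiently large constant $C_1$, and put $p=b/m$.

### 4.1 Interpolation

Let $\omega\in\{\pm1\}$ and $u\in[0,1)$. We can generate $P_{\omega u}$ as follows. Declare each copy independently *frozen* with probability $u$, and *live* otherwise. A frozen copy gets uniform signs with product $\omega$. All other signs are independent and fair. Let $I$ be the set of live copies.

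For a function $\varphi$ of the transcript with values in $[0,1]$, differentiating the density gives

$$\frac{d}{du}\mathbb E_{P_{\omega u}}\varphi=\frac{\omega}{1-u}\,\mathbb E\Big[\varphi\sum_{i\in I}\chi_i\Big].$$

Condition on $I$ and on the labels and signs of the frozen copies. We will show that, under every such conditioning,

$$\Big|\mathbb E\Big[\varphi\sum_{i\in I}\chi_i\Big]\Big|^2\le C|I|p^\kappa. \tag{1}$$

Since $\mathbb E|I|=(1-u)L$, the derivative then has absolute value at most $C\sqrt{Lp^\kappa/(1-u)}$. Theorem 5 follows, because $\int_0^{|\theta|}(1-u)^{-1/2}du\le2|\theta|$.

It remains to prove (1). Hardwire the frozen copies into the protocol and remove them from the sets $\Gamma_e$. **All remaining signs are independent and fair.** Write $x_e$ for the vector of signs on $\Gamma_e$. We may assume $b\le m/2$, since otherwise (1) follows from $\mathbb E(\sum_{i\in I}\chi_i)^2=|I|$.

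### 4.2 Two lemmas

**Lemma 6 (restoring bounded covariance).** Every nonempty $X\subseteq\{\pm1\}^N$ has a partition into cells $Y$ with $\operatorname{Cov}(Y)\preceq36\,\mathrm{Id}$, such that the cell $Y$ of a uniform point of $X$ satisfies

$$\Pr[\delta(Y)>2\delta(X)+2u]\le e^{-u}\qquad\text{for all }u\ge0.$$

*Proof.* Let $X'$ be the part of $X$ not yet assigned to a cell. Choose a nonempty $Y\subseteq X'$ minimizing $4\delta(Y)-\|\mu(Y)\|^2$. Remove it and repeat.

By (F1) and minimality,

$$2\delta(Y)\le4\delta(Y)-\|\mu(Y)\|^2\le4\delta(X').$$

At most an $e^{-u}$ fraction of the points are removed after $|X'|$ falls below $e^{-u}|X|$. This proves the tail bound.

Let $J$ be any function of a uniform point $x\in Y$, and let $Y_J$ be the level set containing $x$. By minimality,

$$\mathbb E\|\mu(Y_J)-\mu(Y)\|^2=\mathbb E\|\mu(Y_J)\|^2-\|\mu(Y)\|^2\le4\bigl(\mathbb E\delta(Y_J)-\delta(Y)\bigr)=4\,\mathrm{Ent}(J),$$

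where $\mathrm{Ent}$ is Shannon entropy in nats.

Fix a unit vector $v$. Put $W=\langle v,x-\mu(Y)\rangle$, $\sigma^2=\mathbb EW^2$ and $J=\lfloor W\rfloor$. Since $\operatorname{Var}(W\mid J)\le1$, we get $\sigma^2\le1+4\,\mathrm{Ent}(J)$. Since $\sum_{j\in\mathbb Z}e^{-|j|}<3$, Gibbs' inequality gives $\mathrm{Ent}(J)\le\ln3+\mathbb E|J|\le\sigma+2.1$. Hence $\sigma^2\le4\sigma+9.4$, so $\sigma<6$. ∎

**Lemma 7.** Let $K_e$, for $e\in E$, be positive semidefinite matrices indexed by $I$. Suppose $K_e\preceq36\,\mathrm{Id}$ for every $e$ in a nonempty set $A\subseteq E$. Then

$$\sum_{i,j}\prod_eK_e(i,j)\le36k\sum_i\ \min_{e\in A}\ \prod_{f\ne e}K_f(i,i).$$

*Proof.* Partition $I$ into sets $I_e$, for $e\in A$, according to which $e$ attains the minimum. The entrywise product $K$ of all the matrices is positive semidefinite. Therefore

$$\mathbf 1^{\top}K\mathbf 1\le k\sum_{e\in A}\mathbf 1_{I_e}^{\top}K\mathbf 1_{I_e}.$$

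Restrict all matrices to $I_e$, and let $K_{-e}$ be the entrywise product of those other than $K_e$. It too is positive semidefinite. So the term for $e$ equals $\operatorname{tr}(K_eK_{-e})\le36\operatorname{tr}K_{-e}$. ∎

### 4.3 The martingale

For the analysis only, we maintain cells $X_e^t\subseteq\{\pm1\}^{\Gamma_e}$ containing $x_e$. Initially $X_e^0$ is the whole cube. When $e$ speaks at time $t$, split $X_e^{t-1}$ according to the message, and then split each piece by Lemma 6. Ties are broken by a fixed rule that depends only on the labels. Let $X_e^t$ be the cell containing $x_e$. If $e$ is silent, its cell does not change.

Thus $X_e^t$ is a function of $(\Gamma_e,x_e,\Pi_{t-1})$. Let $\mathcal F_t$ record the frame, the transcript $\Pi_t$ and all cells up to time $t$. By induction, given $\mathcal F_t$ the vectors $x_e$ are independent and uniform on their cells.

A message raises $\delta$ by at most $s$ in expectation, and by more than $s+u$ with probability at most $e^{-u}$. Combining this with Lemma 6 gives

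$$\mathbb E[\delta(X_e^t)\mid\mathcal F_{t-1}]\le2\bigl(\delta(X_e^{t-1})+s+1\bigr). \tag{2}$$

Use the two tail bounds with $u=k\ln m$ at each of the $R$ steps. For large $C_1$, the *good event*

$$\delta(X_e^t)\le b/8\quad\text{for all }e,t \tag{3}$$

fails with probability $O(m^{-k})$. This is $O(p^\kappa)$, since $\kappa\le k$ and $p\ge1/m$.

Write $\mu_e^t=\mu(X_e^t)$, and consider the martingale

$$Z_t=\mathbb E\Big[\sum_{i\in I}\chi_i\ \Big|\ \mathcal F_t\Big]=\sum_{i\in I}\prod_e\mu_e^t(c_e^i).$$

We have $Z_0=0$. The left side of (1) is at most $\mathbb EZ_R^2=\sum_t\mathbb E(Z_t-Z_{t-1})^2$.

Fix $t$ and put $\Delta_e=\mu_e^t-\mu_e^{t-1}$. The increment $Z_t-Z_{t-1}$ is the sum, over nonempty $A\subseteq S_t$, of

$$Z_{t,A}=\sum_{i\in I}\ \prod_{e\in A}\Delta_e(c_e^i)\prod_{e\notin A}\mu_e^{t-1}(c_e^i).$$

So it suffices to show $\mathbb EZ_{t,A}^2\le C|I|p^\kappa$ for each $t$ and $A$.

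Given $\mathcal F_{t-1}$, the vectors $\Delta_e$ are independent. Define

$$K_e=\begin{cases}\mathbb E[\Delta_e\Delta_e^{\top}\mid\mathcal F_{t-1}]&e\in A,\\ \mu_e^{t-1}(\mu_e^{t-1})^{\top}&e\notin A,\end{cases}\qquad w_e(a)=K_e(a,a)\in[0,1].$$

For $e\in A$, the law of total covariance gives $K_e\preceq\operatorname{Cov}(X_e^{t-1})\preceq36\,\mathrm{Id}$. Apply Lemma 7 to the submatrices indexed by the live copies:

$$\mathbb E[Z_{t,A}^2\mid\mathcal F_{t-1}]\le36k\sum_{i\in I}\ \min_{e\in A}\ \prod_{f\ne e}w_f(c_f^i). \tag{4}$$

### 4.4 Selectors

A *selector for $e$ at time $t$* is a rule whose input is a set $\Gamma$ of disjoint $e$-edges, signs on $\Gamma$, and a transcript of the first $t-1$ steps. It assigns each edge of $\Gamma$ a weight in $[0,1]$, with total weight at most $b$. It is not told which edges are decoys.

**Lemma 8 (selection).** Suppose each $e\in E$ has a time $t_e$ at which it speaks, and a selector $w_e$ at that time. Let $A$ be the set of edges for which $t_e$ is largest. Then every live copy $(c_e)_{e\in E}$ satisfies

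$$\mathbb E\min_{e\in A}\prod_{f\ne e}w_f(c_f)\le Cp^\kappa.$$

We check that this applies to the weights in (4). For $e\in A$ take $t_e=t$. For $e\notin A$ take the last time before $t$ at which $e$ speaks. If there is no such time, then $\mu_e^{t-1}=0$ and $Z_{t,A}=0$.

Each $w_e$ is a function of $(\Gamma_e,x_e,\Pi_{t_e-1})$. By (F1) and (2), its total weight is at most $4(\delta(X_e^{t-1})+s+1)$. On the good event this is at most $b$. Replace $w_e$ by zero whenever its total exceeds $b$. This makes it a selector, and it changes the expectation of each summand in (4) by $O(p^\kappa)$.

Lemma 8 therefore implies (1), and with it Theorem 5.

## 5. Proof of the selection lemma

Let $c$ be the given live copy, with labels $c_v$ and edges $c_e$. Fix the labels of all other copies. Let $D_e=\Gamma_e\setminus\{c_e\}$; it consists of the decoys and the $e$-edges of the other live copies.

We will delete the edges of $c$ in reverse order of the times at which the protocol notices them. An unnoticed edge can be deleted at the cost of a factor 2.

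### 5.1 Exposed edges

Let $\pi$ be a transcript prefix and $\Gamma$ a set of disjoint $e$-edges. Let $\lambda_e(\Gamma,\pi)$ be the fraction of sign vectors on $\Gamma$ for which player $e$, shown the successive prefixes of $\pi$, sends the messages that $\pi$ attributes to it. Then

$$\Pr[\Pi_t=\pi\mid\text{frame}]=\prod_e\lambda_e(\Gamma_e,\pi). \tag{5}$$

Given the frame and $\pi$, the players' signs are independent and uniform on their consistent sets.

Call $a\in\Gamma_e$ *exposed at time $t$* if

$$\lambda_e(\Gamma_e,\Pi_t)>2\lambda_e(\Gamma_e-a,\Pi_t).$$

Nothing is exposed at time 0, and exposure in $\Gamma_e$ changes only when $e$ speaks.

A player cannot distinguish an absent edge from an edge outside the frame. Hence

$$\Pr[x_a=-1\mid\text{frame},\Pi_t]=\frac{\lambda_e(\Gamma_e-a,\Pi_t)}{2\lambda_e(\Gamma_e,\Pi_t)}.$$

So the sign of an exposed edge has conditional mean above $1/2$. The consistent set contains $X_e^t$. By (F1), at most $8\delta(X_e^t)$ edges of $\Gamma_e$ are exposed, which is at most $b$ on the good event.

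Let $u_e^t(a)$ be the indicator that, at time $t$, the edge $a$ is not exposed and at most $b$ edges of $\Gamma_e$ are exposed.

### 5.2 Deleting one layer

For $B\subseteq E$, *world $B$* is the following experiment. Choose all labels as before, but put $c_e$ into $\Gamma_e$ only for $e\in B$. Then run the same protocol with fair signs. Write $\mathbb E_B$ for expectation in this world. The real experiment is world $E$. Formula (5) holds in every world.

**Lemma 9.** Let $B,J\subseteq E$ be disjoint, and let $g_e$, for $e\in J$, be selectors at time $t$. Let $y$ be a fractional matching on $J$ that vanishes on every edge meeting an edge of $B$. Let $\Phi\ge0$ be a function of $\Pi_{t-1}$ and $(c_e,\Gamma_e,x_e)_{e\in B}$. Then

$$\mathbb E_{B\cup J}\Big[\Phi\prod_{e\in J}u_e^{t-1}(c_e)\,g_e(c_e)^{y_e}\Big]\le Cp^{|y|}\,\mathbb E_B\Phi.$$

*Proof.* Write $u_e=u_e^{t-1}$ and $\pi=\Pi_{t-1}$.

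**Step 1: change of measure.** Let $W_v\subseteq U_v$ be the set of labels not used by decoys or by other copies. Its size is deterministic and at least $m$. For $e\in J$ and $a\in\prod_{v\in e}W_v$, set

$$\rho_e(a)=u_e(a)\,\frac{\lambda_e(D_e+a,\pi)}{\lambda_e(D_e,\pi)}\le2,\qquad h_e(a)=\rho_e(a)\,\bar g_e(a)\le2.$$

Here $u_e(a)$ is evaluated for $\Gamma_e=D_e+a$, and $\bar g_e(a)$ is the average of $g_e(a)$ over the consistent signs on $D_e+a$. If there are no consistent signs, put $\rho_e(a)=h_e(a)=0$. Transcripts with $\lambda_e(D_e,\pi)=0$ contribute nothing to the left side of the lemma, because they expose $c_e$.

Apply (5), and then apply Jensen's inequality to the signs of each $e\in J$. The left side is at most

$$\mathbb E_B\Big[\Phi\prod_{e\in J}\rho_e(c_e)\,\bar g_e(c_e)^{y_e}\Big]\le2^k\,\mathbb E_B\Big[\Phi\prod_{e\in J'}h_e(c_e)^{y_e}\Big],$$

where $J'$ is the support of $y$.

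No edge of $J'$ meets an edge of $B$. So in world $B$, given the decoys, the transcript and the arguments of $\Phi$, the labels $c_v$ used by $J'$ are independent and uniform on the sets $W_v$. Let $\gamma_e$ be the average of $h_e$ over $\prod_{v\in e}W_v$. By (F2) and the inequality $\gamma^{y_e}\le p^{y_e}(1+\gamma/p)$, the last display is at most

$$2^kp^{|y|}\,\mathbb E_B\Big[\Phi\prod_{e\in J'}(1+\gamma_e/p)\Big].$$

It remains to show, for every $Q\subseteq J'$, that

$$M(Q):=\mathbb E_B\Big[\Phi\prod_{e\in Q}\gamma_e\Big]\le Cp^{|Q|}\,\mathbb E_B\Phi. \tag{6}$$

**Step 2: comparison with decoys.** We use induction on $|Q|$; the case $Q=\emptyset$ is trivial. Write $\prod_{e\in Q}\gamma_e$ as the average of $\prod_{e\in Q}h_e(a_e)$ over *independent* uniform edges $a_e\in\prod_{v\in e}W_v$.

Given the other edges, $a_e$ meets one of them with probability at most $k|V|/m\le Cp$. Since $h_e\le2$, tuples with a collision contribute at most $Cp\sum_{e\in Q}M(Q-e)$. The induction hypothesis bounds this as required.

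For the disjoint tuples, let *world $+$* be world $B$ with one extra decoy $a_e$ for each $e\in Q$. By (5), these tuples contribute at most

$$\mathbb E_+\Big[\Phi\prod_{e\in Q}u_e(a_e)\,g_e(a_e)\Big]. \tag{7}$$

In world $+$, condition on the frame and all signs, but not on which decoys are the extra ones. This fixes $\Phi$ and the functions $u_e$ and $g_e$. The edges $a_e$ are now independent, and each is uniform among the $m+1$ decoys of its type.

The average of $u_eg_e$ over those decoys is at most $p$. Moreover, either $u_e$ vanishes identically, or its average over those decoys is at least $1/2$, since $b\le m/2$. In both cases the average of $u_eg_e$ is at most $2p$ times the average of $u_e$. So (7) is at most

$$(2p)^{|Q|}\,\mathbb E_+\Big[\Phi\prod_{e\in Q}u_e(a_e)\Big]\le(4p)^{|Q|}\,\mathbb E_B\Phi.$$

The last inequality deletes the unexposed edges $a_e$, again using (5). This proves (6). ∎

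### 5.3 Completing the proof of Lemma 8

Let $\sigma_e$ be the minimum of $t_e$ and the first time at which $c_e$ is exposed. Edge $e$ speaks at time $\sigma_e$. The vector $\sigma$ has at most $R^k$ possible values. So it suffices to bound the contribution of one fixed value of $\sigma$ on the good event.

Let $F$ be the set of edges that have no neighbor with a strictly smaller value of $\sigma$. Starting from any edge and repeatedly moving to a neighbor with smaller $\sigma$, we reach $F$. The reversed walk is a chain, so $F$ is a seed set. Choose a fractional matching $y$ supported on $F$ with $|y|=\tau^*(F)\ge\kappa$.

Define a selector $g_e$ at time $\sigma_e$ as follows.

* If $\sigma_e=t_e$, let $g_e=w_e$.
* Otherwise, let $g_e$ be the indicator of the edges exposed at time $\sigma_e$, provided there are at most $b$ of them, and zero if there are more. This is a selector because it depends only on $\Gamma_e$, on $\Pi_{\sigma_e-1}$ and on the player's own next message.

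On the event under consideration, $u_e^{\sigma_e-1}(c_e)=1$ and $w_e(c_e)\le g_e(c_e)$ for all $e$. Abbreviate $g_e(c_e)$ to $g_e$. We claim that, on this event,

$$\min_{e\in A}\prod_{f\ne e}g_f\le\prod_fg_f^{y_f}. \tag{8}$$

Take any $e\in A$. If $\sigma_e<t_e$, then $g_e=1$. In that case, and also if $y_e=0$, omitting $e$ proves (8), since $g_f\le g_f^{y_f}$ for every $f$.

Otherwise $e\in F$ and $\sigma_e=t_e$ is the largest of all the times. Since $H$ is connected and $k\ge2$, the edge $e$ has a neighbor $f$. Then $t_f\ge\sigma_f\ge\sigma_e$, so $f\in A$. Also $y_e+y_f\le1$, which gives $\min(g_e,g_f)\le g_e^{y_e}g_f^{y_f}$. Omitting whichever of $e,f$ has the larger weight proves (8).

The contribution of $\sigma$ is therefore at most

$$\mathbb E_E\prod_e u_e^{\sigma_e-1}(c_e)\,g_e(c_e)^{y_e}.$$

Apply Lemma 9 for $t=R,R-1,\dots,1$. At time $t$, take $J=\{e:\sigma_e=t\}$ and $B=\{e:\sigma_e<t\}$, and let $\Phi$ be the product of the factors indexed by $B$. An edge of $J$ that meets an edge of $B$ lies outside $F$, so $y$ vanishes on it, as the lemma requires. The result is $Cp^{|y|}\le Cp^\kappa$. ∎

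This completes the proofs of Theorems 5, 1 and 2.

## 6. Gap cycle counting without noise

Decoys would violate the promise of Theorem 3, so we give a separate argument. All constants in this section are absolute.

**The path game.** There are vertex layers $V_0,\dots,V_\ell$, each of even size $m$. Between $V_{i-1}$ and $V_i$ is a perfect matching whose edges carry signs. Alice holds the signed matchings with $i$ odd, and Bob holds those with $i$ even. The union consists of $m$ paths, which we index by their starting vertices. All paths have the same product of signs, and the players must determine it.

**Proposition 10.** Let $R\ge2$ and $\alpha=(\ell+1)/(2R+4)\ge1$. A protocol for the path game with $R$ messages of at most $s$ bits each has

$$s=\Omega\!\left(\frac{m^{1-1/\alpha}}{\ell^6\log m}\right).$$

**Proof of Theorem 3.** Replace every vertex by four vertices numbered $1,2,3,4$. Replace a positive edge by the identity matching, and a negative edge by the matching that swaps 2 and 3. Over each vertex of $V_\ell$, add the edges $12$ and $34$.

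Over each $u\in V_0$, the four vertices are now joined in pairs by paths of length $2\ell+1$. The pairs are $12$ and $34$ if the sign product is positive. They are $13$ and $24$ if it is negative.

For (a), take $\ell+1=k/2$ and $m=n/(2k)$, and add the edges $12$ and $34$ over $V_0$ as well. Then all cycles have length $k$ in the positive case and length $2k$ in the negative case.

For (b), take $\ell+1=\lfloor k/4\rfloor$ and $m=n/k-1$. Add one further fixed path with all signs positive, and number the $m+1$ starting vertices cyclically. Join $(u,3)$ to $(u+1,1)$, and join $(u,4)$ to $(u+1,2)$. If $k\equiv2\pmod4$, replace the first of these two edges by a path of three edges. In the positive case we get $m+1$ cycles of length $k$. In the negative case two strands run through the $m$ original gadgets and turn around at the fixed one, forming a Hamiltonian cycle.

In both constructions the added edges can be assigned so that each player holds a perfect matching. Proposition 10 now gives the theorem. If $\alpha<1$, the claimed bound is trivial. ∎

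**Proof of Proposition 10.** Let $P_+$ and $P_-$ be uniform on the inputs with the respective answers. By averaging, fix a deterministic protocol that distinguishes them with advantage $1/3$. Append to each player's first message the product of all that player's signs.

Let $Q$ be the uniform distribution on all pairs of inputs, with no promise. Steps 1 to 3 take place under $Q$. With $C$ large, put

$$K=e^2,\qquad b=\lceil C\ell s\log m\rceil,\qquad D=10^5\ell^5,\qquad \eta=Db/m.$$

It suffices to derive a contradiction from the assumption $2\eta\le10^{-8}m^{-1/\alpha}$.

**Step 1: pinning edges.** For each player we maintain a set $X$ of possible inputs and a set $M$ of unsigned *pinned* edges contained in all of them. They will satisfy

$$\Pr_X[Z\subseteq\text{input}]\le(K/m)^{|Z|}\quad\text{for every edge set }Z\text{ disjoint from }M. \tag{9}$$

This holds initially with $M=\emptyset$, since a uniform input contains $Z$ with probability at most $(e/m)^{|Z|}$.

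After each message, restrict the speaker's set $X$ to the inputs consistent with it, and partition the result greedily. If $X'$ is the part not yet assigned, choose a maximal $Z$ disjoint from $M$ with $\Pr_{X'}[Z\subseteq\text{input}]\ge(K/m)^{|Z|}$. The inputs in $X'$ that contain $Z$ form the next cell, with pinned set $M\cup Z$. Maximality gives (9).

Pass to the cell containing the true input. The *history* records the messages and the cells. Given the history, the two inputs are independent and uniform on their cells.

Consider the potential $\Psi=\ln\bigl((K/m)^{|M|}/Q(X)\bigr)$, where $Q(X)$ is the density of $X$. Since $Q(X)\le(e/m)^{|M|}$, we have $\Psi\ge|M|$. A message raises $\Psi$ by at most $s+2$ in expectation. The partition raises it by at most $\ln(|X|/|X'|)$. This exceeds $u$ with probability at most $e^{-u}$, so its mean is at most 1.

Also $\ln(1/Q(X))\le\Psi(1+\ln m)$. By Markov's inequality, with probability $0.999$ at most $b$ edges are ever pinned and both final cells have density at least $e^{-b}$.

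**Step 2: long pinned runs are rare.** A *run* is a connected component of the pinned edges. After message $t$, the *rank* of a run with $v$ vertices is $\lceil v/2t\rceil$. We show that, with high probability, for all $t\le R$ and $z\ge1$,

$$\#\{\text{runs of rank at least }z\text{ after message }t\}\le t\,b\,\eta^{z-1}. \tag{10}$$

The case $z=1$ follows from Step 1. Let $z\ge2$, and condition on a history through time $t-1$ that satisfies (10).

Edges of the same player are never adjacent. So a new run is either a single new edge, which has rank 1, or a sequence of old runs linked by single edges of the speaker, with at most one extra edge at each end. In the second case, suppose the old ranks sum to $z'$. The run then has at most $2(t-1)z'+2\le2tz'$ vertices, so its rank is at most $z'$.

At most $(t-1)b\eta^{z-1}$ new runs contain an old run of rank at least $z$. Every other new run of rank at least $z$ contains $q\ge2$ consecutive old runs whose ranks are at least $z_1,\dots,z_q$, for some positive integers with sum $z$. By (9), the $q-1$ links between given old runs are all present with probability at most $(K/m)^{q-1}$. The expected number of such new runs is therefore at most

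$$\sum_{q=2}^z\binom{z-1}{q-1}(tb)^q\eta^{z-q}\Big(\frac Km\Big)^{q-1}=tb\,\eta^{z-1}\Big[\Big(1+\frac{tK}{D}\Big)^{z-1}-1\Big]\le\frac{2K\ell^3}{D}\,b\,\eta^{z-1}.$$

Here we used $t,z\le\ell$. By Markov's inequality, (10) fails for this pair $(t,z)$ with probability at most $2K\ell^3/D$.

Next, reveal all of Alice's unsigned edges as an extra step $R+1$. A *segment* is a component of the union of her edges and Bob's pinned edges, with rank defined using $t=R+1$. Call a segment *anchored* if it contains a pinned edge. Otherwise it is *loose*: a single edge of Alice, of rank 1.

The same calculation shows that at most $(R+1)b\eta^{z-1}$ anchored segments have rank at least $z$. The symmetric statement holds with Bob's edges revealed instead. The total failure probability in this step is at most $2K\ell^5/D<0.001$.

**Step 3: Fourier weight on unions of paths.** Condition on the final history and on Alice's unsigned matchings, and assume the conclusions of Steps 1 and 2 for Alice. Bob's input is still uniform on his cell. Alice's signs are uniform on some set $Y$. Since her cell has density at least $e^{-b}$, we have $\delta(Y)\le2b$ except with probability $e^{-b}$. Assume this too.

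For a set $Z$ of Alice's edges, put $w(Z)=(\mathbb E_Y\chi_Z)^2$. For a set $S$ of paths, let $w_A(S)$ be the value of $w$ on Alice's edges in those paths. We bound $\mathbb E\sum_Sw_A(S)$, where the expectation is over Bob's input.

*Sets with $|S|=j\le3b$.* Let $Z_0$ be any set of Alice's edges, and let $1\le h\le3\ell b$. Applying (F3) with $\xi=h/(3\ell b)$ gives

$$h!\sum_{|Z|=h,\ Z\cap Z_0=\emptyset}w(Z_0\cup Z)\le(3\ell b)^he^{4h/(3\ell)}\le(5\ell b)^h. \tag{11}$$

The final bound also holds for $h=0$.

Each path determines, and is determined by, its sequence of segments. Its *shape* lists the rank of each segment and whether it is loose. If the ranks sum to $z$, then $\ell+1\le2(R+1)z+2$, so $z\ge\alpha$.

Fix the shapes of an ordered tuple of $j$ distinct paths. Sum over the anchored segments using Step 2, and then sum $w$ over the ordered choices of loose segments using (11). The links between consecutive segments are distinct unpinned edges of Bob, so (9) bounds the probability that they are all present.

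The resulting bound is a product over the $j$ paths. A shape with $q$ segments and total rank $z$ contributes the factor

$$(5\ell b)^q\,\eta^{z-q}\,(K/m)^{q-1}\le m\,\eta^z\,(5K\ell/D)^q\le m\,\eta^z\,2^{-q}.$$

There are $2^{z-1}$ rank sequences with sum $z$, and at most $2^q$ ways to mark the loose segments. Hence

$$\mathbb E\sum_{|S|=j}w_A(S)\le\Big(m\sum_{z\ge\alpha}2^{z-1}\eta^z\Big)^j\le\bigl(m(2\eta)^\alpha\bigr)^j\le10^{-8j}.$$

*Sets with $3b<|S|=j\le m/2$.* Suppose a fixed set $Z$ is Alice's part of $j$ paths. Then Bob's matching between $V_1$ and $V_2$ must send a specified $j$-set to a specified $j$-set. This has probability at most $e^b/\binom mj$, which is at most $e^{-5b}$ because $m/(3b)\ge e^2$. By Parseval's identity, $\sum_Zw(Z)\le e^{2b}$. So these sets contribute at most $e^{-3b}$ in total.

*Larger sets.* The product of all of Alice's signs is constant on $Y$, so $w_A(S)=w_A([m]\setminus S)$.

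Define $w_B$ symmetrically. By Markov's inequality and the failure bounds above, with $Q$-probability at least $0.99$,

$$\sum_{S\ne\emptyset,[m]}w_A(S)\le0.01\qquad\text{and}\qquad\sum_{S\ne\emptyset,[m]}w_B(S)\le0.01. \tag{12}$$

**Step 4: conclusion.** Let the *view* consist of the history and all unsigned matchings. Let $\chi_u$ be the product of the signs on path $u$. Then $P_\pm$ has density $\prod_u(1\pm\chi_u)$ with respect to $Q$. Under $Q$, the two players' signs are independent given the view. Therefore

$$\frac{P_\pm(\text{view})}{Q(\text{view})}=\sum_{S\subseteq[m]}(\pm1)^{|S|}f_A(S)f_B(S),$$

where $f_A(S)$ is the conditional mean of the product of Alice's signs on the paths in $S$, and likewise for $f_B(S)$. Thus $f_A^2=w_A$ and $f_B^2=w_B$.

The view determines the product of all signs, which is $+1$ with $Q$-probability $1/2$. In that case the terms $S=\emptyset$ and $S=[m]$ sum to 2, because $m$ is even. Under (12), the Cauchy–Schwarz inequality bounds the sum of the other terms by $0.01$ in absolute value.

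So both ratios are at least $1.99$ on a set of views of $Q$-probability at least $0.49$. The laws of the view under $P_+$ and $P_-$ are then at total variation distance at most $1-1.99\cdot0.49<0.03$. This contradicts the advantage of $1/3$. ∎
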